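# The continuum function when every uncountable cardinal is singular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Apter and Cody obtained one pair of consecutive singular cardinals $\kappa,\kappa^+$ together with a long sequence of distinct subsets of $\kappa$. From an inaccessible limit of supercompact cardinals, we obtain this at all uncountable cardinals simultaneously, with exact control of the possible lengths. In particular, it is consistent with ZF that every uncountable cardinal is singular and $\kappa^{++}$ injects into $\mathcal P(\kappa)$ for every infinite $\kappa$. This answers two questions of Apter and Cody.

## 1. Introduction

"Cardinal" means infinite well-ordered cardinal. The Hartogs number $\aleph(X)$ is the least ordinal that does not inject into $X$. Thus there is a $\theta$-sequence of distinct subsets of $\kappa$ exactly when $\theta<\aleph(\mathcal P(\kappa))$.

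### Previous results

Gitik [Gi] constructed a model of ZF in which all uncountable cardinals are singular, from a proper class of strongly compact cardinals. Adkisson and Ben-Neria [AB] gave another construction from choiceless large cardinals. Goldberg and Sargsyan [GS] recently lowered the hypothesis to a Woodin limit of Woodin cardinals. As noted in [AC], in Gitik's model $\kappa^+$ never injects into $\mathcal P(\kappa)$.

Given a supercompact $\kappa$ and an ordinal $\theta$, Apter and Cody [AC, Theorem 1] built a model of ZF in which $\kappa$ and $\kappa^+$ are singular, $\kappa$ is a limit of inaccessibles, and $\theta$ injects into $\mathcal P(\kappa)$. They also obtained versions at $\aleph_1$ and $\aleph_\omega$, for which Banerjee [Ba] reduced the hypothesis to a strongly compact cardinal. Related work includes injective failures of SCH at individual cardinals [AK] and the Easton theorem of Fernengel and Koepke [FK], which concerns surjections from power sets.

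Questions 2 and 3 of [AC] ask whether all uncountable cardinals can be singular while $\kappa^+$, respectively $\kappa^{++}$, injects into $\mathcal P(\kappa)$ for every $\kappa$. To my knowledge both have remained open, as has the accompanying request for an Easton-like theorem.

### New results

For a club $C$ of ordinals, write $\alpha^*=\min(C\setminus(\alpha+1))$.

**Theorem A.** *Let $\Omega$ be the least inaccessible limit of supercompact cardinals, and let $C\subseteq\Omega$ be any club with $0\in C$. There is a symmetric extension $N$ of a generic extension such that $V_\Omega^N$ is a model of ZF in which, for every $\alpha$,*
$$\operatorname{cf}(\aleph_\alpha)=\omega\qquad\text{and}\qquad \aleph(\mathcal P(\aleph_\alpha))=\aleph({}^\omega\aleph_\alpha)=\aleph_{\alpha^*}.$$

If $\rho<\Omega$ is additively indecomposable and $C=\{\rho\cdot\xi:\xi<\Omega\}$, then $\alpha^*=\alpha+\rho$. The case $\rho=\omega$ answers both questions.

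**Corollary.** *Relative to an inaccessible limit of supercompact cardinals, it is consistent with ZF that every cardinal has cofinality $\omega$ and that $\kappa^{+n}$ injects into $\mathcal P(\kappa)$ for every cardinal $\kappa$ and every $n<\omega$.*

For the function $\kappa\mapsto\aleph({}^\omega\kappa)$, the patterns in Theorem A are the only ones ZF allows. To see this, define $\gamma(\alpha)>\alpha$ by $\aleph({}^\omega\aleph_\alpha)=\aleph_{\gamma(\alpha)}$. If $\alpha'<\gamma(\alpha)$, then ${}^\omega\aleph_{\alpha'}$ injects into ${}^{\omega\times\omega}\aleph_\alpha$, so $\gamma(\alpha')\le\gamma(\alpha)$. Hence $\gamma(\alpha)=\alpha^*$ for the club $C=\{\beta:\forall\alpha<\beta\ \gamma(\alpha)\le\beta\}$. So Theorem A is a complete Easton theorem for this function. I do not claim that these are the only possible patterns for $\aleph(\mathcal P(\kappa))$.

A simpler version of the construction keeps every conclusion of [AC, Theorem 1] and replaces two consecutive singular cardinals by infinitely many.

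**Theorem B.** *Let $\kappa=\kappa_0<\kappa_1<\cdots$ be supercompact, and let $\theta$ be an ordinal. In a symmetric extension of a generic extension:*

1. *$\operatorname{cf}(\kappa^{+n})=\omega$ for every $n<\omega$;*
2. *$V_\kappa$ is well-orderable and $\kappa$ is a limit of inaccessible cardinals;*
3. *there is a $\theta$-sequence of distinct subsets of $\kappa$.*

Both theorems use more large cardinals than [AC, Theorem 1].

### Method

We add many subsets to $\kappa^+$ and then collapse $\kappa^+$ to $\kappa$ by Prikry-type forcing. The first step destroys the large cardinals that are to become the successors of $\kappa$. We singularize them nevertheless, using ultrafilters of low completeness that extend their old, highly complete ultrafilters. A chain condition argument shows that they remain cardinals. The extended ultrafilters are chosen generically, and an amalgamation lemma provides the homogeneity needed to do this everywhere at once.

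The use of one Prikry sequence for each regular cardinal is due to Gitik [Gi]. So is the device by which a lower coordinate selects the ultrafilter used above a singular limit. Prikry forcing with finite tensor products of ultrafilters also appears in [AB]. Standard facts about forcing and symmetric extensions are as in [Je].

## 2. The ground model

Fix $\Omega$ and $C$ as in Theorem A. Let $\langle\kappa_\alpha:\alpha<\Omega\rangle$ increasingly enumerate $\omega$, the supercompact cardinals below $\Omega$, and their limits below $\Omega$. Limit ordinals are understood to be nonzero. By the minimality of $\Omega$, $\kappa_\alpha$ is singular for limit $\alpha$.

By Laver [La], if $\lambda$ is supercompact and $\nu<\lambda$, there is a $\nu^+$-directed closed forcing of size $\lambda$ that makes the supercompactness of $\lambda$ indestructible under $\lambda$-directed closed forcing. As in [Ap], we iterate these forcings. At stage $\alpha$ take $\nu=\kappa_\alpha$ and $\lambda=\kappa_{\alpha+1}$. Use inverse limits below $\Omega$ and a direct limit at $\Omega$.

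The forcing before stage $\alpha$ has size less than $\kappa_{\alpha+1}$, so it preserves that cardinal's supercompactness. The forcing after stage $\alpha$ is $\kappa_{\alpha+1}^+$-directed closed. Hence every $\kappa_{\alpha+1}$ becomes indestructibly supercompact, and $\Omega$ remains inaccessible.

Call the resulting model $V$. Cardinal arithmetic and cofinalities are computed in $V$ unless stated otherwise. Every $\kappa_\alpha$ is a strong limit cardinal. Put
$$K=\{\omega\}\cup\{\kappa_{\alpha+1}:\alpha<\Omega\}.$$
For $\mu\in K$, every $\mu$-complete proper filter extends to a $\mu$-complete ultrafilter. This holds in $V$ and in every $\mu$-directed closed extension of $V$.

### Coordinates

Let $R$ be the set of regular cardinals below $\Omega$, including $\omega$. Define the *intervals* and the *blocks* by
$$I_\alpha=R\cap[\kappa_\alpha,\kappa_{\alpha+1})\quad(\alpha<\Omega),\qquad R_\beta=R\cap[\kappa_\beta,\kappa_{\beta^*})\quad(\beta\in C).$$
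For finite $e\subseteq R$, let $Z_e=\prod_{\delta\in e}\delta$.

For each limit $\alpha$, fix an increasing cofinal map $m_\alpha:\operatorname{cf}\alpha\to K\cap\kappa_\alpha$. If $\alpha\notin C$, take all its values above $\kappa_{\max(C\cap\alpha)}$. For a partial function $u$ on $R$ with $u(\delta)<\delta$, put
$$\mu_\alpha(u)=\begin{cases}m_\alpha(u(\operatorname{cf}\alpha))&\text{if $\alpha$ is a limit},\\ \kappa_\alpha&\text{otherwise.}\end{cases}$$

Call a finite set $e\subseteq R$ *closed* if, for every limit $\alpha$, we have $\operatorname{cf}\alpha\in e$ whenever either $e$ meets $I_\alpha$, or $\alpha\in C$ and $e$ meets $R_\alpha$. Each coordinate requires at most two further coordinates, both smaller than itself. So each $\delta\in R$ lies in a least closed set $\operatorname{cl}(\delta)$. Finite unions and initial segments of closed sets are closed. From now on $e$ always denotes a closed set.

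### Ultrafilters in $V$

Let $\mu\in K$ and $\delta\in R$ with $\mu\le\delta$. Then $\delta^{<\mu}=\delta$, by Solovay's theorem [So] when $\mu>\omega$. Enumerate $[\delta]^{<\mu}$ as $\langle Q_{\delta,\mu}(i):i<\delta\rangle$. Fix a $\mu$-complete ultrafilter $W_{\delta,\mu}$ on $\delta$ such that
$$\{i:j\in Q_{\delta,\mu}(i)\}\in W_{\delta,\mu}\quad\text{for all }j<\delta.$$
Since $\delta$ is regular, $W_{\delta,\mu}$ contains no bounded set.

Let $c=\{\delta_1<\dots<\delta_k\}$ consist of consecutive elements of $e$, and let $u\in Z_{e\cap\delta_1}$. Define an ultrafilter $W(c,u)$ on $Z_c$ by
$$B\in W(c,u)\iff(\forall^*x_1)\cdots(\forall^*x_k)\ (x_1,\dots,x_k)\in B.\tag{1}$$
If $\delta_l\in I_\alpha$, the $l$-th quantifier means "for $W_{\delta_l,\mu}$-almost all", where $\mu=\mu_\alpha(u^\frown(x_1,\dots,x_{l-1}))$.

We next combine the ultrafilters of a block on a single space. For $\beta\in C$, let $Y_\beta$ be the set of all functions $y$ with domain
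$$\{(\delta,v):\delta\in R_\beta,\ v\in Z_{\operatorname{cl}(\delta)\cap\kappa_\beta}\}$$
such that $y(\delta,v)<\delta$. If $e$ meets $R_\beta$ and $u\in Z_{e\cap\kappa_\beta}$, define $\operatorname{pr}_{e,u}:Y_\beta\to Z_{e\cap R_\beta}$ by
$$\operatorname{pr}_{e,u}(y)(\delta)=y(\delta,u\restriction\operatorname{cl}(\delta)).$$

**Lemma 1.** *Let $\beta\in C$ and $\mu\in K$, with $\mu\le\kappa_\beta$. There is a $\mu$-complete ultrafilter $D_{\beta,\mu}$ on $Y_\beta$ whose image under $\operatorname{pr}_{e,u}$ is $W(e\cap R_\beta,u)$ whenever $\mu_\beta(u)=\mu$.*

*Proof.* Consider fewer than $\mu$ triples $(e,u,B)$ with $\mu_\beta(u)=\mu$ and $B\in W(e\cap R_\beta,u)$. It suffices to find one $y$ with $\operatorname{pr}_{e,u}(y)\in B$ for all of them.

We define $y(\delta,\cdot)$ by recursion on $\delta\in R_\beta$. For each triple we keep the right side of (1) true when the variables already treated are replaced by their chosen values and their quantifiers are deleted.

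Let $\delta\in I_\alpha$. The triples that constrain $y(\delta,v)$ are those with $\delta\in e$ and $u\restriction\operatorname{cl}(\delta)=v$. Each allows a set of values belonging to some $W_{\delta,\mu'}$.

The cardinal $\mu'$ is the same for all these triples. This is clear if $\alpha$ is not a limit. If $\alpha$ is a limit, $\mu'$ is determined by the value at the coordinate $\operatorname{cf}\alpha$, which is either $v(\operatorname{cf}\alpha)$ or $y(\operatorname{cf}\alpha,v\restriction\operatorname{cl}(\operatorname{cf}\alpha))$. Moreover $\mu'=\mu$ if $\alpha=\beta$, and $\mu'>\kappa_\beta\geq\mu$ otherwise. So some value is allowed by all the triples. ∎

Fix such ultrafilters $D_{\beta,\mu}$.

## 3. Cohen sets and amalgamation

For $\beta\in C$ and a set $d$, let $\mathbb C_\beta(d)$ consist of the partial functions from $d\times\kappa_\beta^+$ to $2$ of size at most $\kappa_\beta$. This forcing is $\kappa_\beta^+$-directed closed.

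A *$\beta$-datum* consists of:

- a set $d\subseteq\kappa_{\beta^*}$ with $|d|<\kappa_{\beta^*}$, called its *domain*;
- for each $\mu\in K$ with $\mu\le\kappa_\beta$, a name $\dot U_\mu$ that $\mathbb C_\beta(d)$ forces to be a $\mu$-complete ultrafilter on $Y_\beta$ containing $D_{\beta,\mu}$.

We identify Cohen names that are forced to be equal. There are then fewer than $\Omega$ many $\beta$-data.

A datum $(d',\langle\dot U'_\mu\rangle)$ *extends* $(d,\langle\dot U_\mu\rangle)$ if $d\subseteq d'$ and $\mathbb C_\beta(d')$ forces $\dot U_\mu\subseteq\dot U'_\mu$ for all $\mu$. Every datum extends the *trivial* datum $(\emptyset,\langle D_{\beta,\mu}\rangle)$.

**Lemma 2.**

(a) *A $\beta$-datum with domain $d$ has an extension with domain $d'$ whenever $d\subseteq d'\subseteq\kappa_{\beta^*}$ and $|d'|<\kappa_{\beta^*}$.*

(b) *Suppose two $\beta$-data with domains $d_1,d_2$ both extend a datum with domain $d_0=d_1\cap d_2$. Then they have a common extension.*

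*Proof.* Fix $\mu$. In each case it suffices to find a suitable $\mu$-complete proper filter in the Cohen extension. Indestructibility extends it to a $\mu$-complete ultrafilter, and the maximal principle supplies a name.

(a) The factor $\mathbb C_\beta(d'\setminus d)$ adds no $\kappa_\beta$-sequences over the extension by $\mathbb C_\beta(d)$. So $U_\mu$ generates such a filter.

(b) Write the extension by $\mathbb C_\beta(d_1\cup d_2)$ as $M[H_1\times H_2]$. Here $M$ is the extension by $\mathbb C_\beta(d_0)$, and $H_l$ is generic for $\mathbb C_\beta(d_l\setminus d_0)$. Let $U^0\in M$ and $U^l\in M[H_l]$ be the given ultrafilters.

As in (a), the family $\{B_1\cap B_2:B_1\in U^1,\ B_2\in U^2\}$ is closed under intersections of length less than $\mu$. We show that its members are nonempty.

Suppose $B_l=\dot B_l^{H_l}\in U^l$, and $(g_1,g_2)\in H_1\times H_2$ forces over $M$ that $\dot B_1\cap\dot B_2=\emptyset$. In $M$ define
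$$B=\{y\in Y_\beta:\exists g\le g_1\ (g\Vdash y\in\dot B_1)\}.$$
Then $B_1\subseteq B$, so $B\in U^1\cap M=U^0\subseteq U^2$. Pick $y\in B\cap B_2$. Some $g\le g_1$ forces $y\in\dot B_1$, and some $g'\le g_2$ forces $y\in\dot B_2$. This contradicts the choice of $(g_1,g_2)$. ∎

A *scheme* is a sequence $a=\langle a_\beta:\beta\in C\rangle$, where $a_\beta$ is a $\beta$-datum and all but finitely many entries are trivial. Write $a'\le a$ if $a'$ extends $a$ in every entry. Put
$$d^a=\{(\beta,i):i\in\operatorname{dom}a_\beta\},\qquad\mathbb C(a)=\prod_{\beta\in C}\mathbb C_\beta(\operatorname{dom}a_\beta).$$
We regard elements of $\mathbb C(a)$ as partial functions on triples $(\beta,i,j)$. If $a'\le a$, then $\mathbb C(a)$ is a factor of $\mathbb C(a')$. We write $h\restriction a$ for the projection of $h$ to this factor.

To *split $a$ at* $\eta\in C\setminus\{0\}$ is to form two schemes. The scheme $a^-$ keeps the entries below $\eta$, the scheme $a^+$ keeps the others, and all remaining entries are trivial. Then
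$$|\mathbb C(a^-)|<\kappa_\eta\quad\text{and}\quad\mathbb C(a^+)\text{ is }\kappa_\eta^+\text{-closed}.\tag{2}$$

### Large sets

Work in an extension $M$ of $V$ by $\mathbb C(a)$. Suppose $e$ meets $R_\beta$ and $u\in Z_{e\cap\kappa_\beta}$. Let $U^a(\beta,e,u)$ be the image under $\operatorname{pr}_{e,u}$ of the ultrafilter $U_{\mu_\beta(u)}$ given by $a_\beta$. In the extension of $V$ by the $\beta$-th factor alone, this is a $\mu_\beta(u)$-complete ultrafilter on $Z_{e\cap R_\beta}$. It contains $W(e\cap R_\beta,u)$.

A set $B\subseteq Z_e$ in $M$ is *$a$-large* if $M$ contains a family of sets $B_{\beta,u}\in U^a(\beta,e,u)$ such that
$$B\supseteq\{x\in Z_e: x\restriction R_\beta\in B_{\beta,\,x\restriction\kappa_\beta}\text{ for every block $R_\beta$ meeting $e$}\}.$$
We need three properties of large sets.

- **(L1)** The $a$-large subsets of $Z_e$ form a proper filter in $M$.
- **(L2)** If $a'\le a$, $e\subseteq e'$, and $B\subseteq Z_e$ is $a$-large, then $\{x\in Z_{e'}:x\restriction e\in B\}$ is $a'$-large.
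- **(L3)** Suppose $c=e\cap I_\alpha\ne\emptyset$ and $\langle B_u:u\in Z_{e\cap\kappa_\alpha}\rangle\in V$, with $B_u\in W(c,u)$. Then $\{x\in Z_e:x\restriction c\in B_{x\restriction\kappa_\alpha}\}$ is $a$-large. In particular, $\{x:x(\delta)>j\}$ is $a$-large for $\delta\in e$ and $j<\delta$.

For properness in (L1), choose $x$ one block at a time, from the bottom up. For (L2), use $\operatorname{pr}_{e',u}(y)\restriction e=\operatorname{pr}_{e,u\restriction e}(y)$ and $\mu_\beta(u)=\mu_\beta(u\restriction e)$ for each block meeting $e$. For (L3), let $I_\alpha\subseteq R_\beta$. By (1), for each $v\in Z_{e\cap\kappa_\beta}$ the stated requirement holds on a set in $W(e\cap R_\beta,v)$.

## 4. The symmetric extension

Let $S_e=(Z_e)^{<\omega}$ be the set of *stems* on $e$. If $s\in S_{e'}$ and $e\subseteq e'$, let $s|e\in S_e$ be obtained by restricting each term of $s$ to $e$.

A condition in $\mathbb P$ is a tuple $p=(a,h,e,s,\dot A)$, where:

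- $a$ is a scheme and $h\in\mathbb C(a)$;
- $e$ is closed and $s\in S_e$;
- $\mathbb C(a)$ forces that $\dot A$ is a function from $S_e$ to the $a$-large subsets of $Z_e$.

We write $a^p,h^p$, and so on for the components. Put $(a',h',e',s',\dot A')\le(a,h,e,s,\dot A)$ if $a'\le a$, $h'\supseteq h$, $e'\supseteq e$, $s'|e$ extends $s$, and $h'$ forces both of the following:

- $s'(n)\restriction e\in\dot A((s'\restriction n)|e)$ whenever $|s|\le n<|s'|$;
- $x\restriction e\in\dot A(t|e)$ whenever $t\in S_{e'}$ and $x\in\dot A'(t)$.

By (L2), a condition can be strengthened by extending $a$ or $h$ arbitrarily. We can enlarge $e$ by filling the new stem coordinates arbitrarily and pulling back $\dot A$. We can lengthen $s$ by extending $h$ to force some particular $x$ into $\dot A(s)$ and then appending $x$.

**Lemma 3.** *Suppose $a^p$ and $a^q$ have a common extension, $h^p\cup h^q$ is a function, and $s^p,s^q$ have the same length and agree on $e^p\cap e^q$. Then $p$ and $q$ are compatible.*

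*Proof.* Take a common extension of the schemes, the Cohen condition $h^p\cup h^q$, the set $e^p\cup e^q$, the merged stem, and a name for
$$A(t)=\{x:x\restriction e^p\in A^p(t|e^p)\text{ and }x\restriction e^q\in A^q(t|e^q)\}.$$
By (L1) and (L2) this is a condition, and it extends both $p$ and $q$. ∎

### Automorphisms

Let $\pi=\langle\pi_\beta:\beta\in C\rangle$, where $\pi_\beta$ is a permutation of $\kappa_{\beta^*}$. Through the map $(\beta,i,j)\mapsto(\beta,\pi_\beta(i),j)$, it acts on Cohen conditions, Cohen names and schemes. It therefore induces an automorphism of $\mathbb P$.

Let $\sigma=\langle\sigma_{n,\delta}:n<\omega,\ \delta\in R\rangle$, where $\sigma_{n,\delta}$ is a permutation of $\delta$ that moves finitely many points. For each $n$ this gives a coordinatewise permutation $\sigma_n$ of $Z_e$. By (L3), $\sigma_n$ is the identity on a large set, so it preserves largeness. Thus $\sigma$ induces an automorphism of $\mathbb P$ by
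$$(\sigma s)(n)=\sigma_n(s(n)),\qquad(\sigma A)(\sigma t)=\sigma_{|t|}[A(t)].$$

The two actions commute. Let $\operatorname{Fix}(a,e)$ be the group of pairs $(\pi,\sigma)$ such that $\pi$ fixes $d^a$ pointwise and $\sigma_{n,\delta}$ is the identity for all $n$ and all $\delta\in e$. These groups generate a normal filter of subgroups. We say that $(a,e)$ *supports* a name if $\operatorname{Fix}(a,e)$ fixes it.

Let $G\subseteq\mathbb P$ be generic over $V$, and let $N\subseteq V[G]$ be the resulting symmetric model of ZF. Put
$$\Sigma=\{a:\exists p\in G\ a^p\le a\},\qquad H=\bigcup_{p\in G}h^p.$$
Then $\Sigma$ is a filter of schemes. For $a\in\Sigma$, the set $H_a=\{g\in\mathbb C(a):g\subseteq H\}$ is $\mathbb C(a)$-generic over $V$. Let $M_a=V[H_a]$. By Lemma 2(a) and density, every hereditarily symmetric name has a support $(a,e)$ with $a\in\Sigma$.

The stems in $G$ determine functions $z_n\in\prod_{\delta\in R}\delta$ for $n<\omega$. Write
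$$t_n^e=\langle z_k\restriction e:k<n\rangle\in S_e.$$
The canonical names for $\langle t_n^e:n<\omega\rangle$ and for $H_a$ are hereditarily symmetric, so these objects belong to $N$. Below, "eventually" and $\forall^\infty n$ mean "for all sufficiently large $n$".

**Lemma 4.** *Let $a\in\Sigma$, and let $A\in M_a$ map $S_e$ to $a$-large sets. Then eventually $z_n\restriction e\in A(t_n^e)$.*

*Proof.* Choose a name $\dot A$ for $A$ that $\mathbb C(a)$ forces to be such a function. Consider the conditions $p$ with $a^p\le a$ and $e^p\supseteq e$ for which it is forced that $x\in\dot A^p(t)$ implies $x\restriction e\in\dot A(t|e)$. By (L1) and (L2), these are dense below any condition whose scheme extends $a$. Take such a $p\in G$. For $n\ge|s^p|$, any extension of $p$ in $G$ with stem longer than $n$ gives the conclusion. ∎

Let $\varphi$ be a statement of the forcing language whose parameters are supported by $(a,e)$. In $V$ define
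$$T_{a,e}(\varphi)=\{(s^p|e,\ h^p\restriction a):p\Vdash\varphi,\ a^p\le a,\ e^p\supseteq e\}.$$

**Lemma 5.**

(a) *If $(t,g)\in T_{a,e}(\varphi)$ and $(t,g')\in T_{a,e}(\neg\varphi)$, then $g$ and $g'$ are incompatible.*

(b) *If $a\in\Sigma$, then*
$$V[G]\models\varphi\iff\forall^\infty n\ \exists g\in H_a\ \ (t_n^e,g)\in T_{a,e}(\varphi).$$

*Proof.* (a) Let $p$ and $q$ be witnesses, and suppose that $g$ and $g'$ are compatible. Domains of $\beta$-data have size less than $\kappa_{\beta^*}$. So there is a $\pi$ fixing $d^a$ pointwise such that $d^{\pi a^p}\cap d^{a^q}=d^a$.

Since $\pi a=a$, both $\pi a^p$ and $a^q$ extend $a$. By Lemma 2(b), applied in each block, they have a common extension. Also $\pi h^p\cup h^q$ is a function, because the two domains overlap only over $d^a$.

For $n<|t|$ and $\delta\in e^p\cap e^q$, let $\sigma_{n,\delta}$ interchange $s^p(n)(\delta)$ and $s^q(n)(\delta)$. Let every other $\sigma_{n,\delta}$ be the identity. The two stems agree on $e$, so $(\pi,\sigma)\in\operatorname{Fix}(a,e)$. Hence $(\pi,\sigma)p\Vdash\varphi$. By Lemma 3 this condition is compatible with $q$, a contradiction.

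(b) Suppose $\varphi$ holds. Take $p\in G$ forcing $\varphi$, with $a^p\le a$ and $e^p\supseteq e$. Given $n\ge|s^p|$, take $q\le p$ in $G$ with $|s^q|\ge n$. The condition $(a^q,h^q,e^p,t_n^{e^p},\dot A^p)$ extends $p$ and witnesses $(t_n^e,h^q\restriction a)\in T_{a,e}(\varphi)$.

For the converse, apply what was just proved to $\neg\varphi$ and use (a). ∎

## 5. Eliminating high coordinates

For functions $F$ on $S_e$ and $F'$ on $S_{e'}$, write $F\approx F'$ if eventually $F(t_n^e)=F'(t_n^{e'})$.

**Lemma 6.** *Let $0<\alpha<\Omega$ and $e^-=e\cap\kappa_\alpha$. Let $F:S_e\to X$, where $X\in V$ and $|X|<\kappa_\alpha$. Assume one of the following.*

(I) *$e\setminus e^-\subseteq I_\alpha$ and $F\in V$.*

(II) *$\alpha\in C$, $e\setminus e^-\subseteq R_\alpha$, and $F\in M_a$ for some $a\in\Sigma$ that is trivial except possibly at $\alpha$.*

*Then $F\approx F'$ for some $F':S_{e^-}\to X$ in $V$.*

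*Proof.* Let $M=V$ in case (I) and $M=M_a$ in case (II). By closure, every function from $S_{e^-}$ to $X$ in $M$ belongs to $V$. So it suffices to find $F'$ in $M$, and we may assume that $c=e\setminus e^-$ is nonempty.

For $u\in Z_{e^-}$, let $U_u=W(c,u)$ in case (I) and $U_u=U^a(\alpha,e,u)$ in case (II). In $M$, this is a $\mu_\alpha(u)$-complete ultrafilter on $Z_c$.

Fix an infinite $\chi<\kappa_\alpha$ with $|X|,|S_{e^-}|\le\chi$. Call $u$ *good* if $\mu_\alpha(u)>\chi$. Eventually $u_n=z_n\restriction e^-$ is good. This is trivial for successor $\alpha$. For limit $\alpha$, it holds because $z_n(\operatorname{cf}\alpha)$ tends to $\operatorname{cf}\alpha$, by (L3) and Lemma 4.

In $M$, define $F^*(t,w)\in X$ for $t\in S_e$ and finite sequences $w$ of good elements, by recursion on $|w|$. Put $F^*(t,\emptyset)=F(t)$. Let $F^*(t,u^\frown w)$ be the value that
$$x\longmapsto F^*(t^\frown(u\cup x),w)$$
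takes on a set in $U_u$. This value exists because $U_u$ is $\chi^+$-complete.

There are at most $\chi$ sequences $w$. So for good $u$,
$$B_{t,u}=\{x\in Z_c:\forall w\ \ F^*(t^\frown(u\cup x),w)=F^*(t,u^\frown w)\}\in U_u.$$
For other $u$, let $B_{t,u}=Z_c$. The set $A(t)=\{x\in Z_e:x\restriction c\in B_{t,x\restriction e^-}\}$ is large, by (L3) in case (I) and by definition in case (II).

By Lemma 4 there is an $n_0$ such that, for all $n\ge n_0$, $u_n$ is good and
$$F^*(t^e_{n+1},w)=F^*(t^e_n,u_n{}^\frown w)\quad\text{for all }w.$$
Iterating this identity gives
$$F(t_n^e)=F^*(t^e_{n_0},\langle u_{n_0},\dots,u_{n-1}\rangle)\qquad(n\ge n_0).$$
The right side is a function of $t_n^{e^-}$, defined in $M$ from the single parameter $t^e_{n_0}\in V$. Extend it by a constant value to obtain $F'$. ∎

**Lemma 7.** *Let $F:S_e\to X$ with $X\in V$.*

(a) *Suppose $0<\alpha<\Omega$, $|X|<\kappa_\alpha$ and $F\in V$. Then $F\approx F'$ for some $F':S_{e\cap\kappa_\alpha}\to X$ in $V$.*

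(b) *Suppose $0<\eta\in C$, $|X|<\kappa_\eta$, and $F\in M_a$ for some $a\in\Sigma$ that is trivial below $\eta$. Then $F\approx F'$ for some $F':S_{e\cap\kappa_\eta}\to X$ in $V$.*

*Proof.* (a) Apply Lemma 6(I), from the top down, to the finitely many intervals $I_{\alpha'}$ with $\alpha'\ge\alpha$ that meet $e$.

(b) We use induction on the number of $\beta\in C\setminus\eta$ such that $a_\beta$ is nontrivial or $e$ meets $R_\beta$. If there are none, take $F'=F$.

Otherwise let $\beta$ be the largest, and split $a$ at $\beta$. Then $M_a=M_{a^+}[H_{a^-}]$. In $M_{a^+}$, choose a $\mathbb C(a^-)$-name $\dot F$ for $F$ and put
$$F_1(t)=\{(g,x)\in\mathbb C(a^-)\times X:g\Vdash\dot F(t)=x\}.$$
By (2), the values of $F_1$ lie in $\mathcal P(\mathbb C(a^-)\times X)^V$, which has size less than $\kappa_\beta$. Lemma 6(II) gives $F_2\in V$ on $S_{e\cap\kappa_\beta}$ with $F_1\approx F_2$.

Let $F_3(t)$ be the unique $x$ such that $(g,x)\in F_2(t)$ for some $g\in H_{a^-}$. If there is no unique such $x$, use a fixed element of $X$. Then $F_3\in M_{a^-}$ and $F\approx F_3$. Apply the induction hypothesis to $F_3$. ∎

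## 6. Proof of Theorem A

### Cardinals and cofinalities

**Lemma 8.** *In $N$, $\aleph_\alpha=\kappa_\alpha$ and $\operatorname{cf}(\kappa_\alpha)=\omega$ for all $\alpha<\Omega$.*

*Proof.* Let $\delta\in I_\alpha$. By (L3) and Lemma 4, $\langle z_n(\delta):n<\omega\rangle$ is cofinal in $\delta$. Hence every limit ordinal below $\Omega$ has cofinality $\omega$ in $N$. Now put
$$Q_n=Q_{\delta,\mu_\alpha(z_n)}(z_n(\delta)).$$
The sequence $\langle Q_n:n<\omega\rangle$ belongs to $N$, since it is computed from the coordinates in $\operatorname{cl}(\delta)$. By (L3) and Lemma 4, each $j<\delta$ eventually belongs to $Q_n$. Thus
$$\delta=\bigcup_{n<\omega}Q_n,\qquad Q_n\in V,\qquad\operatorname{ot}(Q_n)<\kappa_\alpha.\tag{3}$$
So $|\delta|\le\kappa_\alpha$ in $N$, and $N$ has no cardinal strictly between $\kappa_\alpha$ and $\kappa_{\alpha+1}$.

It remains to show that each $\lambda=\kappa_{\alpha+1}$ is a cardinal in $N$. Suppose $f\in N$ maps some $\nu<\lambda$ onto $\lambda$. Let $(a,e)$ support a name $\dot f$ for it, with $a\in\Sigma$. Let $\beta=\max(C\cap(\alpha+1))$ and $\eta=\alpha^*$, so that $\kappa_\beta<\lambda\le\kappa_\eta$. Split $a$ at $\eta$.

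The conditions of $\mathbb C(a^-)$ are partial functions of size at most $\kappa_\beta$. By the $\Delta$-system lemma, its antichains in $V$ have size at most $2^{\kappa_\beta}$. Choose a regular $\gamma<\lambda$ greater than $\nu$, $2^{\kappa_\beta}$ and $|S_{e\cap\lambda}|$.

For $t\in S_e$, let $E(t)$ be the set of $(i,j,g)\in\nu\times\gamma\times\mathbb C(a^-)$ such that
$$\exists g^+\in H_{a^+}\quad(t,g\cup g^+)\in T_{a,e}(\dot f\text{ is a function and }\dot f(i)=j).$$
The function $E$ belongs to $M_{a^+}$, and each $E(t)$ belongs to $V$ by (2).

If $(i,j,g)$ and $(i,j',g')$ lie in $E(t)$ and $j\ne j'$, then $g$ and $g'$ are incompatible by Lemma 5(a). So at most $|\nu|\cdot2^{\kappa_\beta}$ ordinals $j$ occur in $E(t)$. Let $F(t)<\gamma$ be their supremum.

By Lemma 7(b) and then Lemma 7(a), $F\approx F'$ for some $F':S_{e\cap\lambda}\to\gamma$ in $V$. By the choice of $\gamma$, some $j<\gamma$ exceeds every value of $F'$. But $j=f(i)$ for some $i$, so Lemma 5(b) gives $j\le F(t_n^e)$ eventually. This is a contradiction. ∎

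### Hartogs numbers

**Lemma 9.** *In $N$, $\aleph({}^\omega\kappa_\alpha)=\aleph(\mathcal P(\kappa_\alpha))=\kappa_{\alpha^*}$.*

*Proof.* Let $\beta=\max(C\cap(\alpha+1))$ and $\eta=\alpha^*=\beta^*$. Since ${}^\omega\kappa_\alpha$ injects into $\mathcal P(\kappa_\alpha)$, the following two claims suffice.

*Every $\theta<\kappa_\eta$ injects into ${}^\omega\kappa_\beta$.* Some $a\in\Sigma$ has $\theta\subseteq\operatorname{dom}a_\beta$. So $N$ contains the sequence of pairwise distinct Cohen functions
$$c_i=H(\beta,i,\cdot):\kappa_\beta^+\to2\qquad(i<\theta).$$
Take the sets $Q_n$ from (3) for $\delta=\kappa_\beta^+$. By closure, each $c_i\restriction Q_n$ belongs to $V$. Composing it with the increasing enumeration of $Q_n$ gives an element $c_{i,n}$ of $({}^{<\kappa_\beta}2)^V$. This set has size $\kappa_\beta$ in $V$. The map $i\mapsto\langle c_{i,n}:n<\omega\rangle$ belongs to $N$, and it is injective because the $Q_n$ cover $\delta$.

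*The cardinal $\kappa_\eta$ does not inject into $\mathcal P(\kappa_\alpha)$.* Suppose $f\in N$ is such an injection. Let $(a,e)$ support a name $\dot f$ for it, with $a\in\Sigma$. Split $a$ at $\eta$, and let $e^-=e\cap\kappa_\eta$.

In $V$, let $\mathcal F$ be the set of all functions from $S_{e^-}$ to $\mathcal P(\kappa_\alpha\times\mathbb C(a^-))$. Then $|\mathcal F|<\kappa_\eta$. For $F\in\mathcal F$ put
$$\Delta(F)=\{j<\kappa_\alpha:\forall^\infty n\ \exists g\in H_{a^-}\ (j,g)\in F(t_n^{e^-})\}.$$
The map $\Delta$ belongs to $N$. For each $i<\kappa_\eta$, define in $M_{a^+}$
$$E_i(t)=\{(j,g)\in\kappa_\alpha\times\mathbb C(a^-):\exists g^+\in H_{a^+}\ (t,g\cup g^+)\in T_{a,e}(j\in\dot f(i))\}.$$
By (2) and Lemma 7(b), $E_i\approx F$ for some $F\in\mathcal F$. By Lemma 5(b), $f(i)=\Delta(F)$.

Fix a well-ordering of $\mathcal F$ in $V$, and send $i$ to the least $F$ with $f(i)=\Delta(F)$. This injects $\kappa_\eta$ into $\mathcal F$ in $N$, contradicting Lemma 8. ∎

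### The axioms of ZF

**Lemma 10.** *$\mathbb P$ has the $\Omega$-chain condition.*

*Proof.* Associate with $p$ the finite set of $\beta\in C$ such that $a^p_\beta$ is nontrivial or $e^p$ meets $R_\beta$. Given $\Omega$ conditions, thin them out so that these sets form a $\Delta$-system and all stems have the same length. There are fewer than $\Omega$ possibilities for the restriction of $(a^p,h^p,e^p,s^p)$ to the blocks in the root. Two conditions with the same restriction are compatible by Lemma 3. ∎

**Lemma 11.** *If $x\in N$ has size less than $\Omega$ in $V[G]$, then so does $\mathcal P(x)\cap N$.*

*Proof.* By Lemma 10, there is in $V$ a sequence $\langle\tau_i:i<\gamma\rangle$ of hereditarily symmetric names, with $\gamma<\Omega$, whose values include every element of $x$. In $V$, choose supports $(a_i,e_i)$ for them. Choose $\xi\in C$ such that every $a_i$ is trivial from $\xi$ on and every $e_i\subseteq\kappa_\xi$. Then choose $\eta\in C$ above $\xi$ such that $\kappa_\eta$ exceeds both $\gamma$ and the number of schemes that are trivial from $\xi$ on.

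Let $y\in\mathcal P(x)\cap N$. Let $(a,e)$ support a name $\dot y$ for it, with $a\in\Sigma$. Split $a$ at $\eta$, and put $e^-=e\cap\kappa_\eta$. Let $J\in V$ be the set of quadruples $(i,b,g,r)$ such that:

- $i<\gamma$;
- $b\le a^-$ is a scheme that agrees with $a^-$ from $\xi$ on, and $d^{a_i}\subseteq d^b$;
- $g\in\mathbb C(b)$ and $r\in S_{e_i}$.

There are fewer than $\kappa_\eta$ possible pairs $(i,b)$, and at most $|\mathbb C(a^-)|\cdot2^{\kappa_\xi}$ possible pairs $(g,r)$. So $|J|<\kappa_\eta$.

For $i$ and $b$ as above, let $\bar b$ agree with $b$ below $\eta$ and with $a$ from $\eta$ on. Then $(\bar b,e\cup e_i)$ supports both $\tau_i$ and $\dot y$. For $t\in S_e$, let $E(t)$ consist of those $(i,b,g,r)\in J$ for which there are $g^+\in H_{a^+}$ and $t'\in S_{e\cup e_i}$ with
$$t'|e=t,\qquad t'|e_i=r,\qquad(t',g\cup g^+)\in T_{\bar b,\,e\cup e_i}(\tau_i\in\dot y).$$
The function $E$ belongs to $M_{a^+}$, and its values lie in $\mathcal P(J)^V$. By Lemma 7(b), $E\approx F$ for some $F:S_{e^-}\to\mathcal P(J)^V$ in $V$.

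For each $i$, some $b\in\Sigma$ satisfies the second clause in the definition of $J$. Indeed, take $a'\in\Sigma$ with $a'\le a$ and $d^{a_i}\subseteq d^{a'}$, and let $b$ agree with $a'$ below $\xi$ and with $a^-$ from $\xi$ on. Also, $b\in\Sigma$ implies $\bar b\in\Sigma$, because $\Sigma$ is a filter. Lemma 5(b) therefore gives
$$\tau_i^G\in y\iff\exists b\in\Sigma\ \forall^\infty n\ \exists g\in H_b\quad(i,b,g,t_n^{e_i})\in F(t_n^{e^-}).$$

Thus, in $V[G]$, the pair $(e^-,F)$ determines $y$. Here $e^-$ is a finite subset of $\kappa_\eta$ and $F\in V$. The values of $F$ are sets of quadruples $(i,b,g,r)$ with $i<\gamma$, $b$ trivial from $\eta$ on, $g\in\mathbb C(b)$ and $r\in S_{e_i}$. Since $\eta$ does not depend on $y$ and $\Omega$ is inaccessible in $V$, there are fewer than $\Omega$ such pairs. ∎

By Lemma 10, $\Omega$ is regular in $V[G]$. By Lemma 11 and induction, $V_\rho^N$ has size less than $\Omega$ in $V[G]$ for every $\rho<\Omega$. Hence every function in $N$ from an element of $V_\Omega^N$ into $V_\Omega^N$ has range of bounded rank. So $V_\Omega^N$ satisfies Replacement. It satisfies the other axioms of ZF because $N$ does and $\Omega>\omega$ is a limit ordinal.

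The conclusions of Lemmas 8 and 9 are absolute between $N$ and $V_\Omega^N$. This proves Theorem A. ∎

## 7. Proof of Theorem B

Here there is a single block, so schemes are unnecessary.

Make $\kappa=\kappa_0$ indestructible by Laver's forcing, and call the result $V$. The other $\kappa_m$ remain supercompact. Let $I_m$ be the set of regular cardinals in $[\kappa_m,\kappa_{m+1})$, and let $R=\bigcup_{m<\omega}I_m$. On $\delta\in I_m$ use the ultrafilter $W_{\delta,\kappa_m}$. Every finite $e\subseteq R$ now counts as closed, and (1) defines an ultrafilter $W(e)$ on $Z_e$. By the recursion in Lemma 1, the sets
$$\Big\{y\in\prod_{\delta\in R}\delta:y\restriction e\in B\Big\},\qquad B\in W(e),$$
generate a $\kappa$-complete proper filter.

Add $\theta$ Cohen subsets of $\kappa^+$, obtaining $M$. In $M$, extend this filter to a $\kappa$-complete ultrafilter $U$ on $(\prod_{\delta\in R}\delta)^V$. Call a subset of $Z_e$ in $M$ *large* if it belongs to the image of $U$ under restriction to $e$. Properties (L1)–(L3) hold.

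Force over $M$ with triples $(e,s,A)$, ordered as in Section 4. Form the symmetric extension $N$ using only the automorphisms $\sigma$ and the supports $e$. The proofs of Lemmas 3–5 apply with the schemes and Cohen conditions deleted. Thus, for $\varphi$ supported by $e$, there are disjoint sets $T(\varphi),T(\neg\varphi)\subseteq S_e$, defined uniformly in $M$, such that $\varphi$ holds if and only if eventually $t_n^e\in T(\varphi)$. Lemmas 6(I) and 7(a) also hold for functions in $V$, since their proofs use only (L3) and Lemma 4.

*No bounded subsets of $\kappa$ are added.* Run the proof of Lemma 6 in $M$, with $e^-=\emptyset$ and the $\kappa$-complete ultrafilter of large subsets of $Z_e$. It shows that $F(t_n^e)$ is eventually constant whenever $F\in M$ takes fewer than $\kappa$ values.

Let $x\in N$ be a subset of some $\nu<\kappa$, with a name $\dot x$ supported by $e$. Apply this to $F(t)=\{j<\nu:t\in T(j\in\dot x)\}$. The eventual value is $x$, so $x\in M$, and hence $x\in V$. By induction on rank, $V_\kappa^N=V_\kappa^V$. This gives conclusion 2.

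*Each $\lambda=\kappa_{m+1}$ remains a cardinal.* Suppose $f\in N$ maps $\nu<\lambda$ onto $\lambda$, with a name $\dot f$ supported by $e$. In $V$, choose a regular $\gamma<\lambda$ greater than $\nu$, $2^\kappa$ and $|S_{e\cap\lambda}|$. The Cohen forcing has the $(2^\kappa)^+$-chain condition, so $\gamma$ is regular in $M$. In $M$ put
$$F(t)=\sup\{j<\gamma:\exists i<\nu\ \ t\in T(\dot f\text{ is a function and }\dot f(i)=j)\}.$$
Each $i$ contributes at most one $j$, so $F(t)<\gamma$. By the chain condition, $F$ is pointwise bounded by some $F_1:S_e\to\gamma$ in $V$. Lemma 7(a) gives $F':S_{e\cap\lambda}\to\gamma$ in $V$ with $F_1\approx F'$. The range of $F'$ is bounded in $\gamma$. But every $j<\gamma$ is a value of $f$, so eventually $j\le F(t_n^e)\le F_1(t_n^e)$. This is a contradiction.

Finally, the argument leading to (3) shows that every $\delta\in I_m$ has cofinality $\omega$ and size $\kappa_m$ in $N$. Hence $(\kappa^{+m})^N=\kappa_m$, which gives conclusion 1. In particular, $N$ contains a bijection between $(\kappa^+)^V$ and $\kappa$. It carries the Cohen sets to a $\theta$-sequence of distinct subsets of $\kappa$, which gives conclusion 3. ∎
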